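\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Half-Spaces Are Nearly Optimal for $\ell_0$-Isoperimetry\\ in Every Convex Body}
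\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\ell_0$ boundary $\partial_0^KS$ of a subset $S$ of a convex body $K\subset\R^n$ consists of the points of $K\setminus S$ that differ from a point of $S$ in a single coordinate. We determine how small this boundary can be in each individual body, up to logarithmic factors. Let $X$ be uniform on $K$, let $1/p_i$ be the mean length of the chords parallel to the $i$th axis, and put
\[
 \sigma^2=\max_{\eps\in\{-1,1\}^n}\Var\Big(\sum_i\eps_ip_iX_i\Big).
\]
We prove that every set of relative volume $s\le1/2$ satisfies
\[
 \frac{\vol(\partial_0^KS)}{\vol(S)}\ge\frac{c}{\sigma\log^9(2+\sigma/s)},
\]
and that some bisecting half-space has ratio at most $C\log(2+\sigma)/\sigma$. This is an $\ell_0$ analogue of the Kannan--Lov\'asz--Simonovits conjecture.

As a consequence, every unconditional convex body has $\ell_0$-isoperimetric coefficient $n^{-1/2}$ up to logarithms, the same as the cube. We also answer, up to logarithms and for sets of constant relative volume, a question of Fernandez about bodies lying between copies of $rQ$ and $RQ$, with $Q$ unconditional, as $R/r\to1$. The worst case is $(n+n^2(R^2/r^2-1))^{-1/2}$.

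The proof builds a flow out of $S$ whose congestion is bounded at every point. It moves Gaussian posteriors along straight lines and controls their interaction with $\partial K$ by a local inequality.
\end{abstract}

\section{Introduction}

Coordinate hit-and-run (CHAR) is the Gibbs sampler for the uniform measure on a convex body $K\subset\R^n$ \cite{Tur}. Its moves define a graph on $K$ in which two points are adjacent if they differ in one coordinate. The bottlenecks of this graph constrain every walk that uses such moves.

The \emph{$\ell_0$ boundary} $\partial_0^KS$ of $S\subset K$ is the set of neighbors of $S$ in $K\setminus S$. Two sets with no edge between them are \emph{axis-disjoint}. The associated coefficients are
\[
 \xi_0(K)=\inf_{0<\vol(S)\le\vol(K)/2}\frac{\vol(\partial_0^KS)}{\vol(S)},
 \qquad
 \psi_0(K)=\inf_{A,A'\text{ axis-disjoint}}\frac{\vol(K\setminus(A\cup A'))}{\min\{\vol(A),\vol(A')\}},
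\]
and $\xi_0\le\psi_0$. We call a set \emph{balanced} if its relative volume is bounded away from $0$ and $1$.

For the Euclidean boundary, Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that half-spaces are optimal in every convex body up to a constant. Klartag \cite{Kla} proved this up to a factor $\sqrt{\log n}$, and recent preprints \cite{BKL,BK} remove that factor. Thus the covariance matrix determines the Euclidean coefficient. This paper gives a corresponding description for the $\ell_0$ boundary.

\subsection{Earlier bounds on $\ell_0$ isoperimetry}

Polynomial mixing of CHAR was first proved by Laddha and Vempala \cite{LV} and by Narayanan and Srivastava \cite{NS}. The argument of \cite{LV} rests on a separator inequality for axis-disjoint sets, obtained by tiling $K$ with cubes. Narayanan, Rajaraman and Srivastava \cite{NRS} used cubes of many sizes and reached sets of arbitrarily small volume. Fernandez \cite{Fer1}, building on Harper \cite{Har}, proved that $\psi_0([0,1]^n)\asymp n^{-1/2}$ and that $\psi_0(K)\le Cn^{-1/2}$ for every $K$.

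The closest earlier work is \cite{Fer2}. It assumes that $K$ is \emph{$Q$-regular}, meaning that
\begin{equation}\label{eq:reg}
 x_0+rQ\subset K\subset y_0+RQ
\end{equation}
for a convex body $Q$ that is \emph{unconditional} (invariant under sign changes of the coordinates). By routing mass along discretized Brenier rays, Fernandez shows that $\xi_0(K)\ge cr/(n^2R)$. For $R\ge Cr$ he constructs balanced sets with ratio $O(r/(nR))$ and conjectures that this is the worst case. He also asks what happens as $R/r\to1$, and in particular for unconditional $K$, where his lower bound is $n^{-2}$ and the upper bound is $n^{-1/2}$.

Kook and Vempala \cite{KV} bound the spectral gap of CHAR from below by $c/(n^3C_P)$ when $K$ contains a unit ball and has Poincar\'e constant $C_P$. They work with dual certificates given by solutions of a divergence equation. Their estimate implies the same lower bound for $\xi_0(K)$.

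These lower bounds describe the worst body in a class. Outside the product case they do not identify the isoperimetry of a given body.

\subsection{A formula for $\ell_0$ isoperimetry}

Let $X$ be uniform on $K$, let $K|e_i^\perp$ be the projection of $K$ along the $i$th axis, and define
\begin{equation}\label{eq:sigma}
 p_i=\frac{\vol_{n-1}(K|e_i^\perp)}{\vol(K)},\qquad
 \sigma(K)^2=\max_{\eps\in\{-1,1\}^n}\Var\Big(\sum_{i=1}^n\eps_ip_iX_i\Big).
\end{equation}
So $1/p_i$ is the mean chord length in direction $e_i$. A typical coordinate move changes the linear function in \eqref{eq:sigma} by $O(1)$, and $\sigma(K)$ is the largest standard deviation that such a function can have. We will see that $\sigma(K)^2\ge n/12$.

\begin{theorem}[Half-spaces are nearly optimal]\label{thm:main}
There are universal constants $c,C>0$ such that the following holds for every $n\ge2$ and every convex body $K\subset\R^n$, with $\sigma=\sigma(K)$.
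\begin{enumerate}[label=(\roman*)]
\item Every Borel set $S\subset K$ of relative volume $0<s\le1/2$ satisfies
\[
 \frac{\vol(\partial_0^KS)}{\vol(S)}\ge\frac{c}{\sigma\log^9(2+\sigma/s)}.
\]
\item Some half-space cuts off a set $S\subset K$ of relative volume $1/2$ with
\[
 \frac{\vol(\partial_0^KS)}{\vol(S)}\le\frac{C\log(2+\sigma)}{\sigma}.
\]
\end{enumerate}
\end{theorem}

The smallest boundary of a balanced set is therefore $1/\sigma(K)$ up to logarithms, in every body. For balanced sets the lower bound extends to all log-concave measures (Corollary~\ref{cor:lc}).

In the unconditional case the dependence on $s$ disappears. A \emph{convex corner} is a convex body in $\R^n_+$ that contains $\prod_i[0,x_i]$ whenever it contains $x$. Examples are the standard simplex and the matching polytope of a graph.

\begin{theorem}[Unconditional bodies]\label{thm:unc}
If $K\subset\R^n$ is an unconditional convex body or a convex corner, then
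\[
 \frac{c}{\sqrt n\,\log^6n}\le\xi_0(K)\le\psi_0(K)\le\frac{C}{\sqrt n}.
\]
\end{theorem}

The last inequality is from \cite{Fer1}. Our third result describes the passage from $R=r$ to large $R/r$.

\begin{theorem}[$Q$-regular bodies]\label{thm:reg}
If $K$ satisfies \eqref{eq:reg} with $Q$ unconditional, then
\[
 \sigma(K)\le C\sqrt{n+n^2(R^2/r^2-1)}.
\]
\end{theorem}

Proposition~\ref{prop:cyl} below shows that this is sharp. Up to logarithms, the worst balanced set thus has ratio $n^{-1/2}$ as long as $R/r\le1+1/n$, and ratio $1/(n\sqrt{R/r-1})$ for $1+1/n\le R/r\le2$. For $R\ge2r$ the ratio is $r/(nR)$, as conjectured in \cite{Fer2}.

\begin{remark}[Isotropic bodies]
If $\Cov(X)=I$, then $\sigma(K)^2=\sum_ip_i^2$. Such a body contains a unit ball \cite{KLS}, so its surface area is at most $n\vol(K)$. Cauchy's projection formula then gives $\sigma(K)\le n/2$. For an isotropic cube rotated by an orthogonal matrix $(u_{ij})$ one has $p_i=\sum_j|u_{ij}|/\sqrt{12}$, so $\sigma\asymp n$ for a typical rotation. Hence the worst balanced ratio for isotropic bodies is $1/n$ up to logarithms. The lower bound in \cite{Fer2} is $n^{-5/2}$.
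\end{remark}

\subsection{Upper bound constructions}

The first construction matches Theorem~\ref{thm:reg}. It is a slanted cylinder, as in \cite{LV,Fer2}, with rounded ends.

\begin{proposition}[Cylinder]\label{prop:cyl}
For every $n\ge2$ and $R\ge1$ there is a convex body with $B_2^n\subset K\subset RB_2^n$ and $\sigma(K)\ge c\sqrt{n+n^2(R^2-1)}$.
\end{proposition}

The second shows that the dependence on $s$ in Theorem~\ref{thm:main}(i) cannot be removed in general. In this respect the $\ell_0$ problem differs from the Euclidean one, where balanced sets are the worst.

\begin{proposition}[Wedge]\label{prop:wedge}
For every $n\ge3$ there is a convex body $K$ with $\sigma(K)\le C\sqrt n$ and a set $S\subset K$ of relative volume $s\in[e^{-Cn},1/2]$ with $\vol(\partial_0^KS)\le C\vol(S)/n$.
\end{proposition}

\subsection{Proof idea: a flow with bounded congestion}

After rescaling the coordinates, $K$ has Poincar\'e constant at most $1$ and $N=\sum_ip_i^2$ is about $\sigma^2$. We ignore logarithms in this subsection. Away from $\partial_0^KS$, the function $f=\one_S$ agrees, for each $i$, with a function that does not depend on $x_i$. Hence a vector field $J$ supported inside $K$ satisfies
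\[
 \Big|\int f\dv J\Big|\le\int_{\partial_0^KS}\sum_i|\partial_iJ_i|.
\]
This is a differential form of the charging argument in \cite{Fer2}. We need a flow that removes a constant amount of mass from $S$ and whose \emph{congestion} $\sum_i|\partial_iJ_i|$ is at most $\sqrt N$. The gradient $v$ of a solution of the Neumann problem has this congestion on average. Since $\partial_0^KS$ may be very small, an average bound is not enough. We obtain a pointwise bound in three steps.

First, we move particles along the lines $x+tv(x)$ and blur them with Gaussian noise of variance $h\approx1/N$. The contact set method of Alexandrov, Bakelman and Pucci, in the form used by Cabr\'e \cite{Cab}, shows that most particles suffer almost no compression. We discard those whose neighbors have different velocities at time zero. A convexity argument shows that the others agree with their neighbors at all times. The contributions of the $n$ coordinates then cancel, as they do in isoperimetric inequalities on the discrete cube \cite{Tal}.

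Second, noise of this size leaves $K$. In a cube it crosses about $\sqrt n$ facets. We return to $K$ through the Gaussian posterior, which creates an error at $\partial K$. We bound the error by a local estimate on the $H^{-1}$ norm of the partial derivatives of $f$. This norm was used for unconditional bodies by Klartag \cite{Kla09}. Our estimate is proved by stochastic localization \cite{Eld}, down to a scale where the cube theorem of \cite{Fer1} applies. Chen and Eldan \cite{CE} used localization in a related way for hit-and-run.

Third, a flow that slides along $\partial K$ has infinite congestion there. We give each particle its own soft wall, with thickness in direction $e_i$ proportional to $|v_i|+N^{-1/2}$.

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:lower} proves the lower bounds, Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:close} lists two open problems. Three proofs are placed in the appendix.

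\section{Notation and preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive universal constants that may change from line to line. We write $\mu$ for the uniform probability measure on $K$, and $\pi(g)$ for $\int g\,d\pi$. Measures are identified with their densities. The norm $|\cdot|$ is Euclidean for vectors and Hilbert--Schmidt for matrices, and $G$ is a standard Gaussian vector in $\R^n$.

\subsection{Separating pairs}

\begin{definition}
A Borel function $f:\R^n\to\{0,1\}$ and a Borel set $B$ form a \emph{separating pair} if for each $i$ there is a Borel function $f_i:\R^n\to\{0,1\}$, independent of $x_i$, with $f=f_i$ outside $B$.
\end{definition}

For compact $S\subset K$, the pair $(\one_S,\partial_0^KS\cup K^c)$ is separating, with $f_i=\one_{S+\R e_i}$. It suffices to prove our lower bounds for compact sets, because $S'\subset S$ implies $\partial_0^KS'\subset\partial_0^KS\cup(S\setminus S')$.

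For any separating pair, the sets $\{f=0\}\setminus B$ and $\{f=1\}\setminus B$ are axis-disjoint. The bound $\psi_0([0,1]^n)\ge cn^{-1/2}$ of \cite[Theorem 1.2]{Fer1}, transferred by coordinatewise quantile maps, therefore gives
\begin{equation}\label{eq:cube}
 \Var_\gamma(f)\le C\sqrt n\,\gamma(B)\qquad\text{for every product Gaussian measure }\gamma.
\end{equation}

\subsection{Chords and diagonal scaling}

Let $\ell_i(x)$ be the length of the chord $K\cap(x+\R e_i)$. For $x\in K$ let $d_i(x)$ be the distance from $x$ to the nearer end of this chord. Note that $\mu(1/\ell_i)=p_i$. Put $\bar p_i=\max\{p_i,1\}$.

\begin{lemma}\label{lem:chords}
For $t>0$, $A\ge1$ and $z\in\R^n$:
\begin{enumerate}[label=(\roman*)]
\item $\mu(d_i\le t)\le2p_it$ and $\mu(K\setminus(K-z))\le\sum_ip_i|z_i|$;
\item $\mu(\ell_i\ge t)\le Ce^{-cp_it}$ and $\mu(\min\{A,1/\ell_i\}^2)\le C\bar p_i^{\,2}\log(eA)$;
\item $p_i^2\,\E\Var(X_i\mid X_j,\,j\ne i)\ge1/12$, and consequently $\sigma(K)^2\ge n/12$.
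\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Fubini's theorem, translating one coordinate at a time for the second claim.

Let $g(t)$ be the fraction of $K|e_i^\perp$ over which $\ell_i>t$. It is log-concave by the Brunn--Minkowski inequality, with $g(0)=1$ and $\int_0^\infty g=1/p_i$. Since $g(2/p_i)\le1/2$, we have $g(t)\le2^{-p_it/2}$ for $t\ge2/p_i$. Under $\mu$ each chord receives the additional weight $p_i\ell_i$, and the first bound in (ii) follows.

Now let $t\le1/(2p_i)$ and write $g(t)=e^{-at}$. Log-concavity gives $1/p_i\le t+1/a$, so $a\le2p_i$. Thus $1-g(t)\le2p_it$ for all $t$, and $\mu(\ell_i\le t)\le2(p_it)^2$. Integrating this tail gives the second bound in (ii).

The conditional variance in (iii) is $\ell_i^2/12$, and $\mu(\ell_i^2)\ge p_i^{-2}$ by Jensen's inequality. Averaging over $\eps$ in \eqref{eq:sigma} gives $\sigma^2\ge\sum_ip_i^2\Var X_i\ge n/12$.
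\end{proof}

Positive diagonal maps preserve separating pairs and $\sigma(K)$.

\begin{lemma}\label{lem:scale}
One has $\sigma(K)^2\le\|\Cov(X)\|_{\rm op}\sum_ip_i^2$. After a suitable positive diagonal map, $\Cov(X)\preceq I$ and $\sum_ip_i^2\le2\sigma(K)^2$.
\end{lemma}

\begin{proof}
The first claim is immediate. Let $A_{ij}=p_ip_j\Cov(X_i,X_j)$. Nesterov's theorem \cite{Nes} says that, for $A\succeq0$,
\[
 \max\{\tr(AZ):Z\succeq0,\ Z_{ii}=1\}\le\frac\pi2\max_{\eps}\ip{A\eps}{\eps}.
\]
By semidefinite duality there is a diagonal $D\succeq A$ with $\tr D\le2\sigma^2$. Multiply the $i$th coordinate by $p_i/\sqrt{D_{ii}}$. The covariance becomes $D^{-1/2}AD^{-1/2}$, and $p_i$ becomes $\sqrt{D_{ii}}$.
\end{proof}

\subsection{Log-concave measures and Gaussian posteriors}

We use two standard facts about a real log-concave random variable $Z$ \cite{BGVV}. Its density is at most $(\Var Z)^{-1/2}$. Also, $\Pp(|Z|\le t)\ge2/3$ implies $\E Z^2\le Ct^2$. The Poincar\'e constant of a log-concave measure $\pi$ on $\R^n$ satisfies \cite{Kla}
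\begin{equation}\label{eq:kls}
 C_P(\pi)\le C\log n\,\|\Cov(\pi)\|_{\rm op}.
\end{equation}
We do not need the dimension-free version.

For a log-concave density put $p_i(\pi)=\int\sup_{x_i}\pi(x)\prod_{j\ne i}dx_j$, which agrees with \eqref{eq:sigma} for $\pi=\mu$. Then
\begin{equation}\label{eq:overlap}
 \int\min\{\pi(x),\pi(x+te_i)\}\,dx\le e^{-p_i(\pi)t}\qquad(t\ge0).
\end{equation}
Indeed, the left side is log-concave in $t$ by Pr\'ekopa's theorem, and at $t=0$ it has value $1$ and derivative $-p_i(\pi)$.

Given $h>0$, let $\gamma_y$ be the Gaussian measure $N(y,hI)$. The conditional law of $X\sim\mu$ given $Y=X+\sqrt hG=y$ is the \emph{posterior} $\mu_y=\gamma_y|_K/\gamma_y(K)$. The function $U(y)=-\log\gamma_y(K)$ is convex. Any probability measure $\pi$ with a log-concave density relative to $\gamma_y$ has $C_P(\pi)\le h$ by the Brascamp--Lieb inequality \cite{BL}. In particular
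\begin{equation}\label{eq:BL}
 \Cov(\pi)\preceq hI,\qquad |\Cov_\pi(g,z)|\le\sqrt{h\Var_\pi g},
\end{equation}
where $z$ is the identity function. Since $\nabla_y\,\mu_y(g)=\Cov_{\mu_y}(g,z)/h$, the function $y\mapsto\mu_y(A)$ is $h^{-1/2}$-Lipschitz for every Borel set $A$.

Finally, let $\pi=e^{-W}$ with $W$ smooth and $cI\preceq\nabla^2W\preceq C'I$ for some finite $C'$. Put $\dv_\pi w=\dv w-\ip{w}{\nabla W}$ and $\mathcal L\varphi=\dv_\pi\nabla\varphi$. For smooth vector fields with bounded derivatives, integration by parts gives Bochner's identity
\begin{equation}\label{eq:bochner}
 \pi\big((\dv_\pi w)^2\big)=\pi\big(\tr((\nabla w)^2)+\ip{\nabla^2W\,w}{w}\big).
\end{equation}
The functions $\mathcal L\varphi$ with $\varphi\in C_c^\infty$ are dense among the mean-zero functions in $L^2(\pi)$ \cite{CFM}.

\section{The lower bound}\label{sec:lower}

Most of the work goes into the following statement.

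\begin{proposition}[Balanced sets]\label{prop:core}
Let $K$ have smooth boundary and $C_P(\mu)\le1$, and let $N\ge\sum_i\bar p_i^{\,2}$. If $(f,B)$ is a separating pair with $1/10\le\mu(f)\le9/10$, then
\[
 \mu(B)\ge\frac{c}{\sqrt N\log^4N}.
\]
\end{proposition}

We may increase $N$, so we assume that it exceeds a large constant. Note that $N\ge n$ and $N\ge\sum_ip_i$. Until the end of Section~\ref{sec:charge}, and in the appendix, we use the notation
\[
 S=\{f=1\},\quad L=\log N,\quad \Lambda=L^2,\quad h=\frac1{NL^6},\quad \delta=\frac1{\sqrt NL^4},\quad M=NL^4,\quad\eta=\frac1{100}.
\]
Two small universal constants $\tau$ and $\kappa$ will be chosen at the end, and $c,C$ do not depend on them. The symbol $o(1)$ refers to $N\to\infty$ with $\tau,\kappa$ fixed. Any fixed power of $N$ times $e^{-c\Lambda}$ is $o(1)$. We suppose, for a contradiction, that
\begin{equation}\label{eq:small}
 \mu(B)\le\kappa\delta.
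\end{equation}

\subsection{Soft walls and the local inequality}

For $b\in(0,\infty)^n$ let $K^b=\{x:x+\prod_i[-b_i,b_i]\subset K\}$. Call a pair $(b,y)$ \emph{good} if $\min_ib_i\ge1/M$ and $\mu_y(K^{2\Lambda b})\ge1/2$.

\begin{lemma}[Soft walls]\label{lem:walls}
If $\min_ib_i\ge1/M$, there is a smooth convex function $V_b\ge0$ on $\R^n$ such that
\begin{equation}\label{eq:V}
 \sum_ib_i|\partial_iV_b|\le1,\qquad\nabla^2V_b\preceq N^4I,\qquad V_b=0\text{ on }K^{2\Lambda b},\qquad V_b\le2\Lambda\text{ on }K.
\end{equation}
Put $U_b(y)=-\log\int e^{-V_b}d\gamma_y$ and $\pi_y^b=e^{U_b(y)-V_b}\gamma_y$. If $(b,y)$ is good, then $|U_b(y)-U(y)|\le\log2$ and
\begin{equation}\label{eq:compare}
 \pi_y^b\le2\mu_y\text{ on }K,\qquad\pi_y^b\ge0.99\,\mu_y\text{ on }K^{2\Lambda b},\qquad\pi_y^b(K^c)\le Ce^{-\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
With $h_K$ the support function of $K$, let
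\[
 D(x)=\min_{\theta\ne0}\frac{h_K(\theta)-\ip{\theta}{x}}{\sum_ib_i|\theta_i|}.
\]
This function is concave and $1$-Lipschitz for the norm $\max_i|z_i|/b_i$, and $\{D\ge t\}=K^{tb}$ for $t\ge0$. Let $V_b$ be the convolution of $(\Lambda-D)_+$ with a fixed smooth product kernel rescaled to $[-1/M,1/M]^n$. Then $|V_b-(\Lambda-D)_+|\le1$ and $|\partial_{ij}V_b|\le CM^2$. Also $V_b=0$ on $\{D\ge\Lambda+1\}$. This gives \eqref{eq:V}.

The function $g(t)=\gamma_y(D\ge t)$ is log-concave on $\R$. For a good pair $g(2\Lambda)\ge g(0)/2$, so $g(-t)\le2^{t/(2\Lambda)}g(0)$ for $t\ge0$. Hence
\[
 \int_{K^c}e^{-V_b}d\gamma_y\le e^{1-\Lambda}\int_0^\infty e^{-t}g(-t)\,dt\le Ce^{-\Lambda}\gamma_y(K).
\]
Therefore $\frac12\gamma_y(K)\le e^{-U_b(y)}\le(1+Ce^{-\Lambda})\gamma_y(K)$, and the remaining claims follow.
\end{proof}

The first bound in \eqref{eq:V} gives $\|\nabla V_b\|_1\le M$. The function $U_b$ is convex by Pr\'ekopa's theorem.

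\begin{lemma}[Local inequality]\label{lem:local}
There is a function $\rho\ge0$ on $\R^n$ with
\[
 \E\rho(Y)^2\le C\sqrt NL^4\mu(B)+o(1)\le C\kappa+o(1)
\]
such that, for every good pair $(b,y)$ and every $\xi\in\R^n$, the measure $\pi=\pi_y^b$ satisfies
\begin{enumerate}[label=(\roman*)]
\item $\Var_\pi f\le\rho(y)^2$;
\item $|\Cov_\pi(f,\ip{\xi}{\nabla V_b})|\le\rho(y)\,\ip{\nabla^2U_b(y)\xi}{\xi}^{1/2}$.
\end{enumerate}
\end{lemma}

It is important that $\rho$ does not depend on $b$. The proof is in Section~\ref{app:local}.

\subsection{Straight-line transport}

Put $t_1=\tau/4$, and assume $\tau\le\eta/2$.

\begin{lemma}\label{lem:transport}
There are a smooth vector field $v$ on $K$ and a Borel set $\Gamma\subset K$ such that, with $T_tx=x+tv(x)$:
\begin{enumerate}[label=(\roman*)]
\item $\mu(|v|^2)\le1$, $\mu(|\nabla v|^2)\le1$, $\mu(\Gamma)\ge1-C\tau^2$, and $|v|\le1/\tau$ on $\Gamma$;
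\item for $|t|<\tau$, the map $T_t$ is injective on $\Gamma$ and $(T_t)_\#(\mu|_\Gamma)\le e^\eta\mu$;
\item $\mu\{x\in\Gamma\cap S:T_{t_1}x\notin S\}\ge c\tau-C\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Approximating $f-\mu(f)$, choose a smooth $\phi$ with $|\phi|\le1$, $\mu(\phi)=0$ and $\mu(f\phi)\ge1/25$. Solve $\Delta u=\phi$ in $K$ with Neumann boundary conditions, and let $v=\nabla u$. The Poincar\'e inequality gives $\mu(|v|^2)\le1$. Reilly's formula \cite{Rei} and the convexity of $K$ give $\mu(|\nabla v|^2)\le\mu(\phi^2)\le1$.

Let $\Gamma_+$ be the set of interior points $x$ such that $T_\tau x\in K$ and $x$ minimizes $u+|\cdot-T_\tau x|^2/(2\tau)$ over $K$. For interior $y$, the function $u+|\cdot-y|^2/(2\tau)$ has positive outward normal derivative on $\partial K$. Its minimizer $x$ is therefore interior, and $y=T_\tau x$. So $T_\tau(\Gamma_+)$ contains the interior of $K$. On $\Gamma_+$ we have $I+\tau\nabla v\succeq0$, hence $\det(I+\tau\nabla v)\le e^{\tau\phi}$. By the area formula,
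\[
 1\le\int_{\Gamma_+}e^{\tau\phi}d\mu\le1+\tau^2-e^{-\tau}\mu(K\setminus\Gamma_+).
\]
Thus $\mu(\Gamma_+)\ge1-C\tau^2$. Adding the minimality conditions at two points shows that $T_\tau$ is monotone on $\Gamma_+$. Hence, for $0\le t<\tau$, the map $T_t$ is injective on $\Gamma_+$ and takes it into $K$.

Define $\Gamma_-$ in the same way using $-u$, and put
\[
 \Gamma=\Gamma_+\cap\Gamma_-\cap\{|\nabla v|\le\eta/\tau\}\cap\{|v|\le1/\tau\}.
\]
Part (i) follows from Chebyshev's inequality. On $\Gamma$, for $|t|<\tau$,
\[
 t\phi-t^2|\nabla v|^2\le\log\det\nabla T_t\le t\phi .
\]
The left side is at least $-\eta$, which proves (ii). It also gives
\[
 \mu(T_{t_1}(\Gamma\cap S))\ge\mu(S)+t_1\mu(f\phi)-C\tau^2.
\]
At most $\mu(S)$ of this image lies in $S$, and the Jacobian is at most $2$. This proves (iii).
\end{proof}

Give the point $x$ the wall thickness
\[
 b_i(x)=\delta\big(|v_i(x)|+N^{-1/2}\big)\ge1/M .
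\]
By \eqref{eq:V},
\begin{equation}\label{eq:wallcost}
 \sum_i|v_i(x)|\,|\partial_iV_{b(x)}(z)|\le1/\delta\qquad\text{for all }z.
\end{equation}

\begin{lemma}[Clearance]\label{lem:clear}
$\mu\{x:x\notin K^{8\Lambda b(x)}\}=o(1)$.
\end{lemma}

The proof is in Section~\ref{app:clear}.

\subsection{Selecting the particles}

A \emph{particle} is a pair $(X,G)$, with $X\sim\mu$ independent of $G$. Its trajectory is
\[
 Y_t=T_tX+\sqrt h\,G .
\]
Let $\mathcal C(x)=\{x'\in\Gamma:|v(x')-v(x)|\le\eta\sqrt h/\tau\}$. Fix a smooth nondecreasing $\Theta$ that vanishes on $[0,1-\eta]$ and equals $1$ on $[1-\eta/2,1]$. The \emph{weight} of the particle is
\[
 a=\one_\Gamma(X)\;\Theta\big(\mu_{Y_0}(\mathcal C(X))\big)\;\Theta\big(\mu_{Y_0}(K^{4\Lambda b(X)})\big)\;\Theta\big(\mu_{Y_0}(S)\big)\;\Theta\big(\mu_{Y_{t_1}}(S^c)\big).
\]
For fixed $X$ it is a smooth function of $G$ with $|\nabla_Ga|\le C$. A particle is \emph{retained} if $a>0$. By Lemma~\ref{lem:transport}(ii), for $|t|<\tau$,
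\begin{equation}\label{eq:law}
 \text{the law of $(T_tX,Y_t)$ on $\{X\in\Gamma\}$ is at most twice the law of $(X,Y_0)$.}
\end{equation}

\begin{lemma}\label{lem:weight}
$\E a\ge c\tau-C\tau^2-C\kappa-o(1)$.
\end{lemma}

\begin{proof}
We start from the event in Lemma~\ref{lem:transport}(iii) and bound the probability that one of the four factors $\Theta$ is less than $1$ on it. Let $X'$ be drawn from $\mu_{Y_0}$, conditionally independently of $X$. Then $X'\sim\mu$, and the Poincar\'e inequality for the posterior gives
\[
 \E|v(X)-v(X')|^2\le2h\,\mu(|\nabla v|^2)\le2h .
\]
So $\Pp(X'\notin\mathcal C(X))\le C\tau^2$. By Markov's inequality, the first factor fails with probability at most $C\tau^2$.

With probability at least $1-2hN=1-o(1)$ we have $|v(X)-v(X')|\le N^{-1/2}$, and then $b(X)\le2b(X')$. Lemma~\ref{lem:clear} gives $\Pp(X'\notin K^{4\Lambda b(X)})=o(1)$. So the second factor fails with probability $o(1)$.

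Let $b^*=(1/M,\dots,1/M)$. For every $y$,
\[
 \Var_{\mu_y}f\le2\rho(y)^2+\mu_y(K\setminus K^{2\Lambda b^*}).
\]
If $(b^*,y)$ is good, this follows from \eqref{eq:compare} and Lemma~\ref{lem:local}(i). Otherwise it is trivial. Since $b^*\le b(x)$ for all $x$, Lemma~\ref{lem:clear} now gives
\[
 \E|f(X)-\mu_{Y_0}(f)|=2\,\E\Var_{\mu_{Y_0}}f\le C\kappa+o(1).
\]
By this and \eqref{eq:law}, the last two factors fail on our event with probability at most $C\kappa+o(1)$.
\end{proof}

The first two factors $\Theta$ look only at time zero. Because the trajectories are straight, they control all later times as well.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $(x,G)$ be retained, and write $b=b(x)$ and $v=v(x)$. Then, for $|t|\le\tau/3$:
\begin{enumerate}[label=(\roman*)]
\item $\mu_{Y_t}(K^{2\Lambda b})\ge0.95$, so $(b,Y_t)$ is good;
\item every retained particle $(x',G')$ with the same position at time $t$ has $|v(x')-v|\le\sqrt h/\tau$.
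\end{enumerate}
Moreover,
\begin{equation}\label{eq:curv}
 \int_0^{t_1}\ip{\nabla^2U_b(Y_t)v}{v}\,dt\le C/\tau .
\end{equation}
\end{lemma}

\begin{proof}
For $|t|<\tau$ put
\[
 q(t)=e^{U(Y_t)}\int_{\mathcal C(x)}\gamma_{Y_t}(T_tx')\,dx'.
\]
Then $q(0)\ge1-\eta$. By Lemma~\ref{lem:transport}(ii), the same expression with $\Gamma$ in place of $\mathcal C(x)$ is at most $e^\eta$.

For $x'\in\mathcal C(x)$, the second derivative in $t$ of $\log\gamma_{Y_t}(T_tx')$ is $-|v-v(x')|^2/h\ge-\eta^2/\tau^2$. An integral of log-convex functions is log-convex. Hence
\[
 \Psi(t)=\log q(t)+\frac{\eta^2t^2}{2\tau^2}
\]
is the sum of $U(Y_t)$ and another convex function. Since $\Psi\le2\eta$ and $\Psi(0)\ge-2\eta$, we obtain
\[
 \Psi(t)\ge2\Psi(0)-\Psi(-t)\ge-6\eta,\qquad U(Y_t)+U(Y_{-t})-2U(Y_0)\le8\eta .
\]

The first inequality gives $q(t)\ge e^{-7\eta}>e^\eta/2$. So if two retained particles meet at time $t$, their sets $\mathcal C(x)$ and $\mathcal C(x')$ intersect. This proves (ii).

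The second inequality gives $0\le U(Y_t)-\lambda(t)\le8\eta$, where $\lambda$ is the tangent line of $U(Y_t)$ at $t=0$. We have $\frac12K^{4\Lambda b}+\frac12K\subset K^{2\Lambda b}$ and $Y_t=\frac12(Y_0+Y_{2t})$. The Pr\'ekopa--Leindler inequality therefore yields, for $|t|\le\tau/3$,
\[
 \gamma_{Y_t}(K^{2\Lambda b})\ge\sqrt{\gamma_{Y_0}(K^{4\Lambda b})\,\gamma_{Y_{2t}}(K)}\ge\sqrt{1-\eta}\;e^{-\lambda(t)-4\eta}\ge e^{-5\eta}\gamma_{Y_t}(K).
\]
This proves (i). By Lemma~\ref{lem:walls}, the convex function $U_b(Y_t)$ now stays within distance $1$ of $\lambda$ on $[-\tau/3,\tau/3]$. Its derivative therefore increases by at most $C/\tau$ on $[0,t_1]$, which is \eqref{eq:curv}.
\end{proof}

\subsection{Charging the flow to the boundary}\label{sec:charge}

A retained particle carries the measure $\pi_t=\pi_{Y_t}^{b(X)}$. Write $v=v(X)$ and $V=V_{b(X)}$, and let $z$ be the variable of integration for $\pi_t$. Define
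\[
 I_t=\sum_iv_i\,\pi_t\Big((f-f_i)\,\frac{z_i-(Y_t)_i}{h}\Big).
\]

\begin{lemma}[Congestion]\label{lem:cong}
For $0\le t\le t_1$, one has $|\E[aI_t]|\le C\mu(B)/(\tau\sqrt h)+o(1)$.
\end{lemma}

The proof is in Section~\ref{app:cong}. Taking absolute values before the expectation would lose a factor $\sqrt n$.

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Let $W=V+|z-Y_t|^2/(2h)$. Since $\partial_i\pi_t=-\pi_t\,\partial_iW$, the function $\partial_iW$ is orthogonal under $\pi_t$ to every bounded function independent of $z_i$. In particular $\Cov_{\pi_t}(f,\partial_iW)=\pi_t((f-f_i)\partial_iW)$. Therefore
\begin{equation}\label{eq:derivative}
 \frac{d}{dt}\pi_t(f)=\frac{\Cov_{\pi_t}(f,\ip{v}{z})}{h}
 =I_t+\sum_iv_i\,\pi_t\big((f-f_i)\partial_iV\big)-\Cov_{\pi_t}(f,\ip{v}{\nabla V}).
\end{equation}
Multiply by $a$, take expectations, and integrate over $[0,t_1]$.

For a retained particle, the definition of $a$, Lemma~\ref{lem:rigid}(i) and \eqref{eq:compare} give $\pi_0(f)\ge0.9$ and $\pi_{t_1}(f)\le0.1$. So the left side contributes at least $0.8\,\E a$ in absolute value.

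By Lemma~\ref{lem:cong} and \eqref{eq:small}, the first term on the right contributes at most $C\kappa+o(1)$. The second term is at most $\pi_t(B)/\delta$ in absolute value, by \eqref{eq:wallcost}. By \eqref{eq:compare} and \eqref{eq:law}, it also contributes at most $C\kappa+o(1)$. For the third term we use Lemma~\ref{lem:local}(ii), the Cauchy--Schwarz inequality, \eqref{eq:law} and \eqref{eq:curv}. Its contribution is at most
\[
 \big(2t_1\,\E\rho(Y_0)^2\big)^{1/2}(C/\tau)^{1/2}\le C\sqrt\kappa+o(1).
\]
With Lemma~\ref{lem:weight} we obtain $c\tau-C\tau^2\le C\sqrt\kappa+o(1)$. This is false if we choose $\tau$ small, then $\kappa$ small, and then $N$ large. Hence \eqref{eq:small} fails.
\end{proof}

\subsection{Log-concave measures and small sets}

\begin{corollary}\label{cor:lc}
Let $\pi$ be a log-concave probability density on $\R^n$ with $\Cov(\pi)\preceq I$, and let $N\ge\max\{n,\sum_ip_i(\pi)^2\}$. If $(f,B)$ is a separating pair with $1/5\le\pi(f)\le4/5$, then
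\[
 \pi(B)\ge\frac{c}{\sqrt N\log^5N}.
\]
\end{corollary}

\begin{proof}
Take $\pi$ upper semicontinuous and let $u=-\log\pi-\pi(-\log\pi)$. The varentropy bound \cite{FMW} states that $\pi(u^2)\le n$. With $m=100n$, consider the convex body
\[
 \widehat K=\{(x,z)\in\R^n\times\R^m:|z|\le\sqrt m\,(1-u(x)/m)\}.
\]
Its $x$-marginal is $\hat\pi=q\pi/\pi(q)$, where $q=e^u(1-u/m)_+^m$. Since $1-u^2/m\le q\le1$, we have $\pi(q)\ge0.99$ and $\hat\pi\le1.02\,\pi$.

By symmetry in $z$, the covariance of $\widehat K$ is block diagonal, and it is at most $3I$. For an $x$-coordinate, $p_i(\widehat K)=p_i(\hat\pi)\le1.02\,p_i(\pi)$. For a $z$-coordinate, use $\vol(B_2^{m-1})\le\sqrt m\vol(B_2^m)$ and $(1-u/m)_+^{m-1}\le e^{1-u}$. These give $p_j(\widehat K)\le e/\pi(q)\le3$.

The pair $(f,B\times\R^m)$ is separating in $\R^{n+m}$, and $1/6\le\hat\pi(f)\le5/6$. Approximate $\widehat K$ from inside by a smooth convex body. By \eqref{eq:kls}, shrinking it by a factor $C\sqrt{\log n}$ makes its Poincar\'e constant at most $1$. Now apply Proposition~\ref{prop:core} with $CN\log N$ in place of $N$.
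\end{proof}

For a small set we pass to a posterior in which it is balanced. We need to know that the chords of this posterior are not too short. In the next lemma the noise variance is arbitrary.

\begin{lemma}\label{lem:postchords}
Suppose $C_P(\mu)\le1$. Let $0<h\le1$, $k\ge1$ and $Y=X+\sqrt hG$. For every $i$,
\[
 \Pp\big(p_i(\mu_Y)>Ck^2\bar p_i/\sqrt h\big)\le e^{-k}.
\]
\end{lemma}

\begin{proof}
It suffices to show that any Borel set $A$ with $\alpha=\Pp(Y\in A)>e^{-k}$ contains a point $y$ with $p_i(\mu_y)\le Ck^2\bar p_i/\sqrt h$. The set
\[
 A'=\{x\in K:\Pp(x+\sqrt hG\in A)\ge\alpha/2\}
\]
has $\mu(A')\ge\alpha/2$. Write $K(t)=K\cap(K-te_i)$. By Lemma~\ref{lem:chords}(i), the set $F=K(1/(2\bar p_i))$ has $\mu(F)\ge1/2$.

The Poincar\'e inequality implies $\mu(e^{c|g-\mu(g)|})\le C$ for every $1$-Lipschitz $g$ \cite{GM}. By Jensen's inequality, the averages of $g$ over $A'$ and over $F$ differ by at most $Ck$. By Kantorovich duality, the uniform measures on these sets have a coupling with mean distance at most $Ck$. Condition it on the distance being at most $2Ck$. The new marginals are at most $(C/\alpha)\mu$, and their quadratic Wasserstein distance is at most $2Ck$.

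The Brenier map between these marginals moves at least $3/4$ of the mass by at most $C'k$, where $C'=4C\ge1$. Its displacement interpolation is also at most $(C/\alpha)\mu$ \cite{McC}. Evaluate it at time $\lambda=\sqrt h/(C'k)$, and put $t=\lambda/(2\bar p_i)$. Since $(1-\lambda)K+\lambda F\subset K(t)$, the set
\[
 A''=\{x\in K(t):\operatorname{dist}(x,A')\le\sqrt h\}
\]
has $\mu(A'')\ge c\alpha$.

If $|x-x'|\le\sqrt h$, the Cauchy--Schwarz inequality gives $\gamma_{x'}(A)^2\le e\,\gamma_x(A)$. So for $x\in A''$, the event that $x+\sqrt hG\in A$ and $|G_i|\le C\sqrt k$ has probability at least $c\alpha^2$. Integrating over $A''$ and conditioning on $Y$, we find $y\in A$ with
\[
 \mu_y\big\{x\in K(t):|x_i-y_i|\le C\sqrt{kh}\big\}\ge c\alpha^2 .
\]
On this set $\mu_y(x+te_i)\ge e^{-C\sqrt k}\mu_y(x)$, because $t\le\sqrt h$. Now \eqref{eq:overlap} gives $p_i(\mu_y)\le Ck/t$.
\end{proof}

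\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemmas~\ref{lem:chords}(iii) and \ref{lem:scale} and by \eqref{eq:kls}, we may assume that $C_P(\mu)\le1$ and $\sum_i\bar p_i^{\,2}\le N$, where $N=C\sigma^2\log n$ exceeds a large constant. Take $S$ compact, $f=\one_S$ and $B=\partial_0^KS\cup K^c$.

Let $\beta_t$ be a Brownian motion independent of $X$. Let $\mu^t$ be the posterior given $X+\beta_t/t$, which has noise variance $1/t$. This is stochastic localization \cite{Eld}. The process $Z_t=\mu^t(f)$ is a continuous martingale, and by \eqref{eq:BL},
\begin{equation}\label{eq:qv}
 d\langle Z\rangle_t=|\Cov_{\mu^t}(f,z)|^2dt\le\frac{dt}{4t}.
\end{equation}
Put $J_t=\E Z_t(1-Z_t)$. We first compare $J_t$ at two times.

The observation $X+\beta_t/t$ has Poincar\'e constant at most $1+1/t$. As a function of the observation, $Z_t$ has gradient $t\Cov_{\mu^t}(f,z)$. So, as in \cite{CCSW},
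\[
 \frac{d}{dt}\Var Z_t\ge\frac{\Var Z_t}{t(t+1)}.
\]
Integrating over $[1,\infty)$ gives $2\Var Z_1\le s(1-s)$. Thus $J_1\ge s/4$.

Let $T=(N/s)^8$. By Lemma~\ref{lem:chords}(i), the expected total variation distance between $\mu^T$ and the corresponding Gaussian is
\[
 \Pp\big(X+\sqrt{2/T}\,G\notin K\big)\le2N/\sqrt T.
\]
Hence \eqref{eq:cube} gives $J_T\le C\sqrt n\,(\mu(B)+N/\sqrt T)$. If $\mu(B)\ge cs/\sqrt n$ we are done, so we may assume $J_T\le s/100$.

Let $t_*$ be the first time $t\ge1$ with $Z_t=1/2$. The process $\min\{Z_t,1-Z_t\}$ is a martingale on $[1,t_*]$. Therefore $J_1\le\frac12\Pp(t_*\le T)+2J_T$, and $\Pp(t_*\le T)\ge s/4$. By \eqref{eq:qv}, at each time in $[t_*,e^{1/8}t_*]$ we have $|Z_t-1/2|\le1/4$ with conditional probability at least $1/2$. Consequently
\[
 \int_1^{2T}\Pp\big(|Z_t-\tfrac12|\le\tfrac14\big)\frac{dt}{t}\ge\frac{s}{64}.
\]
Fix $t\ge1$ at which this probability is at least $cs/\log(N/s)$, and let $k=C\log(N/s)$ with $C$ large. Apply Lemma~\ref{lem:postchords} to each coordinate. With probability at least $cs/k$, we have both $1/4\le\mu^t(f)\le3/4$ and $\sum_ip_i(\mu^t)^2\le Ck^4Nt$. Since $\Cov(\mu^t)\preceq I/t$, on this event Corollary~\ref{cor:lc} gives $\mu^t(B)\ge c/(\sqrt Nk^7)$, after a dilation by $\sqrt t$. Taking expectations,
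\[
 \mu(B)\ge\frac{cs}{\sqrt N\,k^8}\ge\frac{cs}{\sigma\log^9(2+\sigma/s)}.\qedhere
\]
\end{proof}

\subsection{Unconditional and $Q$-regular bodies}

\begin{proof}[Proof of Theorem~\ref{thm:unc}]
Call $K'$ a \emph{piece} if, up to a translation and sign changes, it has the form $\widetilde K\cap\{x_i\ge0\text{ for }i\in I\}$ with $\widetilde K$ unconditional. Unconditional bodies and convex corners are pieces.

Make $\widetilde K$ isotropic by a diagonal map. Then $p_i(\widetilde K)$ is the density of the $i$th coordinate at $0$, so $p_i(K')\le2p_i(\widetilde K)\le2$. The uniform measure on $K'$ is the image of that on $\widetilde K$ under a $1$-Lipschitz map. By \eqref{eq:kls}, its covariance is at most $C\log n\cdot I$. Corollary~\ref{cor:lc} now shows that a separating pair whose mean on $K'$ lies in $[1/4,1/2]$ satisfies
\begin{equation}\label{eq:piece}
 \vol(B\cap K')\ge\frac{c\vol(K')}{\sqrt n\log^6n}.
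\end{equation}

We bisect $K$ repeatedly into pieces of equal volume. If $K$ is unconditional, first cut along the coordinate hyperplanes, one after another. This leaves reflected convex corners. Then cut each corner by the hyperplane $x_i=t$ that halves its volume, cycling through the coordinates. Both halves are translates of convex corners.

Suppose a corner has width $w$ in direction $e_i$. Its sections decrease with $x_i$, so $t\le w/2$. Its upper half contains a homothetic copy of the corner with ratio $1-t/w$, so $w-t\le2^{-1/n}w$. Hence the diameters of the pieces tend to zero.

Let $S$ be compact with $0<s\le1/2$. Stop at the first piece in which $S$ has density at least $1/4$. The density there is at most $1/2$, since one bisection at most doubles it. By martingale convergence, the stopped pieces cover almost all of $S$. They have disjoint interiors, so summing \eqref{eq:piece} over them proves the lower bound. The upper bound is \cite[Theorem 1.4]{Fer1}.
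\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Normalize so that $r=1$ and $x_0=0$. Comparing support functions gives $y_0\in(R-1)Q$. Hence $Q\subset K\subset(1+\theta)Q$ with $\theta=2(R-1)$. Let $\nu$ be the outer normal, and put
\[
 m_i=\frac1{\vol(K)}\int_{\partial K}|x_i\nu_i|.
\]
The divergence theorem gives $m_i\ge1$. Since $Q$ is unconditional,
\[
 \sum_i|x_i\nu_i|\le(1+\theta)h_Q(\nu)\le(1+\theta)\ip{x}{\nu}\qquad\text{on }\partial K.
\]
Integrating, we get $\sum_i(m_i-1)\le\theta n$.

If the chord through $X$ in direction $e_i$ has $i$th coordinates $[\alpha,\beta]$, then $m_i=\E[(|\alpha|+|\beta|)/\ell_i]$. By Markov's inequality and Lemma~\ref{lem:chords}(ii), $|X_i|\le Cm_i/p_i$ with probability at least $2/3$. Therefore $p_i^2\,\E X_i^2\le Cm_i^2$.

Put $a_i=p_i/m_i$ and fix signs $\eps$. By the triangle inequality, $\sum_i\eps_i(p_i-a_i)X_i$ has standard deviation at most $C\sum_i(m_i-1)\le C\theta n$. Let $\omega$ be the standard deviation of $\sum_i\eps_ia_iX_i$. Since $\E\sum_ia_i^2X_i^2\le Cn$, the set
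\[
 A=\Big\{x:\Big|\sum_i\eps_ia_ix_i\Big|\ge\omega/10,\ \ \sum_ia_i^2x_i^2\le C'n\Big\}
\]
contains at least half of $K$ when $C'$ is large. In $(1+\theta)Q$ the signs of the coordinates are independent of each other and of the absolute values. By Hoeffding's inequality, $A$ has relative volume at most $2e^{-c\omega^2/n}$ there. Thus $\frac12(1+\theta)^{-n}\le2e^{-c\omega^2/n}$, that is, $\omega^2\le Cn(1+\theta n)$. Altogether
\[
 \sigma(K)\le C\big(\sqrt n+n\sqrt\theta+n\theta\big)\le C\sqrt{n+n^2(R^2-1)}.\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $Z(x)=\sum_i\eps_ip_ix_i$ attain the maximum in \eqref{eq:sigma}. Let $m$ be the median of $Z(X)$, and put $S=K\cap\{Z\le m\}$. Every $x\in\partial_0^KS$ satisfies $0<Z(x)-m\le\max_ip_i\ell_i(x)$. The density of $Z(X)$ is at most $1/\sigma$. By Lemma~\ref{lem:chords}(ii), for every $t>0$,
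\[
 \mu(\partial_0^KS)\le t/\sigma+Cne^{-ct}.
\]
Since $n\le12\sigma^2$, we may take $t=C\log(2+\sigma)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cyl}]
Let $K$ consist of the points of $RB_2^n$ within distance $1$ of the line spanned by $(1,\dots,1)$. The marginal density along this line attains its maximum on the whole interval $[-\sqrt{R^2-1},\sqrt{R^2-1}]$. Hence $\Var\sum_iX_i\ge n(R^2-1)/3$.

The component of $X$ orthogonal to the line is rotation invariant and has norm at most $1$. So $\Var(X_i-X_j)\le2/(n-1)$ for $i\ne j$. Lemma~\ref{lem:chords}(iii) then gives $p_1=\dots=p_n\ge c\sqrt n$. Therefore $\sigma^2\ge cn^2(R^2-1)$, and also $\sigma^2\ge n/12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wedge}]
Write $t=x_1+x_2$ and let
\[
 K=\{x:0\le t\le n,\ \ |x_1-x_2|\le t/n,\ \ |x_j|\le1+t/n\text{ for }j\ge3\}.
\]
The density of $t$ is proportional to $t(n+t)^{n-2}$ on $[0,n]$. Its logarithmic derivative is at least $1/6$, so $\E(n-t)^2\le C$. The variables $t,x_1-x_2,x_3,\dots,x_n$ are uncorrelated by symmetry. Hence $\Cov(X)\preceq CI$.

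For $j\ge3$ we have $p_j\le1/2$. The points with $t\ge n/2$, $|x_1-x_2|\le t/(2n)$ and $|x_j|\le1+(t-0.1)/n$ for $j\ge3$ make up a constant fraction of $K$. They remain in $K$ when $x_1$ or $x_2$ decreases by $0.1$. By Lemma~\ref{lem:chords}(ii), $p_1,p_2\le C$. Lemma~\ref{lem:scale} gives $\sigma\le C\sqrt n$.

Take $S=K\cap\{t\le1\}$, whose relative volume lies in $[e^{-Cn},1/2]$. A coordinate move that changes $t$ to $t'$ changes $x_1-x_2$ by the same amount in absolute value. So $|t'-t|\le(t+t')/n$. Hence $\partial_0^KS\subset\{1<t\le1+3/n\}$, and this set has volume at most $C\vol(S)/n$.
\end{proof}

\section{Closing Remarks}\label{sec:close}

Two problems remain open.

\begin{enumerate}
\item \emph{The logarithmic factors.} We have not tried to minimize the exponents. It is natural to expect that balanced sets always have boundary at least $c/\sigma(K)$. The proof of Theorem~\ref{thm:unc}, with the dimension-free form of \eqref{eq:kls}, would then give $\psi_0(K)\asymp n^{-1/2}$ for all unconditional bodies.
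\item \emph{Exponentially small sets.} For these sets Theorem~\ref{thm:main} loses a power of $n$ and can be weaker than the bound of \cite{Fer2}. For the same reason, and because vertex expansion is a lossy route to conductance, our results do not improve the mixing bounds for CHAR in \cite{KV}. Proposition~\ref{prop:wedge} shows that a formula for $\xi_0(K)$ itself must involve the geometry of $K$ near its ridges.
\end{enumerate}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:local}}\label{app:local}

Fix a good pair $(b,y)$, and write $V=V_b$ and $\pi=\pi_y^b$. Put
\[
 \theta_i(z)=\min\{M,C_0\Lambda/\ell_i(z)\},\qquad\zeta(z)=\|z-y\|_\infty/\sqrt h,
\]
where $C_0$ is a large universal constant and $\theta_i=M$ on lines that miss $K$. For a vector field $w$ define
\[
 \mathcal D_\pi(w)=-\int f\dv(w\pi)\,dz,\qquad\|w\|^2=\pi\big(|\nabla w|^2+|w|^2/h\big).
\]
Our main task is to prove that, for smooth $w$ that are constant outside a compact set,
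\begin{equation}\label{eq:dual}
 |\mathcal D_\pi(w)|^2\le C\Big(\sqrt NL^4\pi(B)+h\sum_i\pi(\theta_i^2)+N^2\pi(\zeta\one_{\zeta>L})+\frac1N\Big)\|w\|^2 .
\end{equation}

\paragraph{Step 1: one scale.}
Let $0<h'\le h$ and $y'\in\R^n$. Let $\pi'\propto e^{-W}$ with $W=V+|z-y'|^2/(2h')$, and put $\zeta'=\|z-y'\|_\infty/\sqrt{h'}$. We claim that $g=\pi'(f\nabla W)$ satisfies
\begin{equation}\label{eq:onescale}
 h'|g|^2\le C\sqrt NL^2\pi'(B)+N\pi'(\zeta'\one_{\zeta'>2L})+4h'\sum_i\pi'(\theta_i^2).
\end{equation}

Put $\omega_i=\pi'(|\partial_iV|)$, so that $\sum_i\omega_i\le M$. We first show that
\begin{equation}\label{eq:omega}
 \omega_i\le\pi'(\zeta')/\sqrt{h'}+\pi'(\theta_i).
\end{equation}
Consider a line in direction $e_i$ that meets $K$ in a chord of length $\ell>0$. Let $\chi$ increase linearly from $-1$ to $1$ across the middle half of the chord, and be constant elsewhere on the line. The function $V$ is convex and lies in $[0,2\Lambda]$ on the chord. So $\partial_iV\ge-8\Lambda/\ell$ above the lower end of the middle half, and $\partial_iV\le8\Lambda/\ell$ below its upper end. Hence $|\partial_iV|\le\chi\,\partial_iV+16\Lambda/\ell$ on the whole line. Integration by parts shows that $\chi\,\partial_iV$ and $\chi'-\chi(z_i-y_i')/h'$ have the same conditional mean on the line. Together with $\chi'\le4/\ell$ and $|\partial_iV|\le M$, this gives \eqref{eq:omega}.

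We now bound $g_i$ in two ways. Since $\pi'(f_i\,\partial_iW)=0$,
\[
 |g_i|\le\pi'(\one_B|\partial_iW|).
\]
On the other hand, $g_i=q_i+\Cov_{\pi'}(f,\partial_iV)$, where $q=\Cov_{\pi'}(f,z)/h'$ has $|q|\le1/\sqrt{h'}$ by \eqref{eq:BL}. Thus $|g_i|\le|q_i|+\omega_i$. Using each bound for one factor of $g_i^2$, we get
\begin{align*}
 h'|g|^2&\le\sqrt{h'}\,\pi'(\one_B|\nabla W|)+h'\sum_i\omega_i\,\pi'(\one_B|\partial_iW|)\\
 &\le\pi'\big(\one_B(\sqrt{h'}M+\sqrt n\,\zeta'+\sqrt{h'}M\zeta')\big)+h'\sum_i\omega_i\,\pi'(\one_B|\partial_iV|).
\end{align*}
By \eqref{eq:omega}, each index satisfies $\omega_i\le2\pi'(\zeta')/\sqrt{h'}$ or $\omega_i\le2\pi'(\theta_i)$. In the last term, the indices of the first kind contribute at most $2\sqrt{h'}M\pi'(\zeta')\pi'(B)$. An index of the second kind contributes at most $h'\omega_i^2\le4h'\pi'(\theta_i^2)$. Finally, $\sqrt{h'}M\le\sqrt NL$ and $\zeta'\le2L+\zeta'\one_{\zeta'>2L}$. This proves \eqref{eq:onescale}.

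\paragraph{Step 2: summing the scales.}
Let $h_j=2^{-j}h$ and $J=\lceil12L\rceil$, so that $h_J\le N^{-8}$. Draw $Z\sim\pi$ and observe $Z+\sqrt{h_{j-1}}\,G_j$ for $j=1,\dots,J$, with independent standard Gaussian vectors $G_j$. The conditional law $\pi_j$ of $Z$ after $j$ observations has the form considered in Step 1. Its parameters are $h_j$ and $y_j$, where $y_0=y$ and
\[
 y_j=\tfrac12\big(y_{j-1}+Z+\sqrt{h_{j-1}}\,G_j\big).
\]
Let $g_j$ and $\zeta_j$ be the corresponding quantities. By induction, $y_j-Z$ is the sum of $2^{-j}(y-Z)$ and an independent centered Gaussian vector with covariance at most $h_jI$. Therefore
\[
 \E\,\pi_j(\zeta_j\one_{\zeta_j>2L})\le2\pi(\zeta\one_{\zeta>L})+N^{-3}.
\]
The densities $\pi_j$ form a martingale. Taking expectations in \eqref{eq:onescale} gives
\begin{equation}\label{eq:gj}
 h_j\E|g_j|^2\le C\sqrt NL^2\pi(B)+2N\pi(\zeta\one_{\zeta>L})+N^{-2}+4h_j\sum_i\pi(\theta_i^2).
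\end{equation}

The vectors $g_j=-\int f\nabla\pi_j$ and $w_j=\pi_j(w)$ are martingales, and $\mathcal D_\pi$ is linear in $\pi$. Hence
\begin{equation}\label{eq:decomp}
 \mathcal D_\pi(w)=\ip{w_0}{g_0}+\sum_{j=1}^J\E\ip{w_j-w_{j-1}}{g_j}+\E\,\mathcal D_{\pi_J}(w-w_J).
\end{equation}
We have $|w_0|^2\le h\|w\|^2$. The Poincar\'e inequality for $\pi_{j-1}$ gives $\E|w_j-w_{j-1}|^2\le2h_j\|w\|^2$. So the first two terms of \eqref{eq:decomp} are at most
\[
 2\|w\|\sum_{j=0}^J(h_j\E|g_j|^2)^{1/2}
\]
in absolute value. By \eqref{eq:gj}, this obeys the bound in \eqref{eq:dual}. Here the terms involving $\theta_i$ form a geometric series, and the others gain a factor $J+1\le CL$.

For the last term, use \eqref{eq:bochner}, the bound $h_J\nabla^2V\preceq I$ and the Poincar\'e inequality for $\pi_J$. They give
\[
 \pi_J\big((\dv_{\pi_J}(w-w_J))^2\big)\le3\pi_J(|\nabla w|^2).
\]
This divergence has mean zero, so the last term is at most $(3\,\E\Var_{\pi_J}f)^{1/2}\|w\|$ in absolute value. Since $|\nabla V|\le M$, the Gaussian logarithmic Sobolev inequality and Pinsker's inequality put $\pi_J$ within total variation distance $M\sqrt{h_J}\le N^{-2}$ of $N(y_J,h_JI)$. By \eqref{eq:cube},
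\[
 \E\Var_{\pi_J}f\le C\sqrt n\,\pi(B)+1/N .
\]
This completes the proof of \eqref{eq:dual}.

\paragraph{Step 3: the function $\rho$.}
Let $m$ be the mean of $\pi$. Integration by parts gives $m-y=-h\,\pi(\nabla V)$. With \eqref{eq:BL} this yields
\begin{equation}\label{eq:second}
 \pi(|z-y|^2)/h\le n+hM^2\le N^2 .
\end{equation}
By \eqref{eq:compare}, \eqref{eq:second} and the Cauchy--Schwarz inequality, the part of the bracket in \eqref{eq:dual} coming from $K^c$ is at most $1/N$. Hence $|\mathcal D_\pi(w)|\le\rho(y)\|w\|$, where
\[
 \rho(y)^2=C\Big(\sqrt NL^4\mu_y(B)+h\sum_i\mu_y(\theta_i^2)+N^2\mu_y(\zeta\one_{\zeta>L})+\frac1N\Big).
\]
This function does not depend on $b$. Average it over $y=Y$. The first term becomes $\sqrt NL^4\mu(B)$. By Lemma~\ref{lem:chords}(ii), the second is at most $ChN\Lambda^2L=C/L$. The third is $N^2\E[\|G\|_\infty;\|G\|_\infty>L]=o(1)$. This is the required bound on $\E\rho(Y)^2$.

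\paragraph{Step 4: two test fields.}
By \eqref{eq:bochner}, every $\varphi\in C_c^\infty$ satisfies $\|\nabla\varphi\|^2\le\pi((\mathcal L\varphi)^2)$.

Choose $\varphi_k$ with $-\mathcal L\varphi_k\to f-\pi(f)$ in $L^2(\pi)$. Then $\mathcal D_\pi(\nabla\varphi_k)\to\Var_\pi f$ and $\limsup\|\nabla\varphi_k\|^2\le\Var_\pi f$. This proves (i).

Now choose $\varphi_k$ with $-\mathcal L\varphi_k\to\ip{\xi}{z-m}/h$, and put $w_k=\xi-\nabla\varphi_k$. Then
\[
 \mathcal D_\pi(w_k)\to\Cov_\pi(f,\ip{\xi}{\nabla V}).
\]
With $\Sigma=\Cov(\pi)$, integration by parts gives $\pi(\ip{\xi}{\nabla\varphi_k})\to\ip{\Sigma\xi}{\xi}/h$. Expanding the square,
\[
 \limsup\|w_k\|^2\le\frac{|\xi|^2}{h}-\frac{2\ip{\Sigma\xi}{\xi}}{h^2}+\frac{\ip{\Sigma\xi}{\xi}}{h^2}=\ip{\nabla^2U_b(y)\xi}{\xi},
\]
because $\nabla^2U_b(y)=I/h-\Sigma/h^2$. This proves (ii). \qed

\subsection{Proof of Lemma \ref{lem:clear}}\label{app:clear}

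The body $K$ contains the points $x\pm d_i(x)e_i$. By convexity, $x\in K^\beta$ whenever $\sum_i\beta_i/d_i(x)\le1$. Put $g_i=|v_i|+N^{-1/2}$, so that $\mu(\sum_ig_i^2)\le4$. By Lemma~\ref{lem:chords}(i), the set where $\min_id_i<N^{-2}$ has measure at most $2/N$. Outside this set,
\[
 \sum_i\frac{g_i}{d_i}\le F:=\sum_ig_i+\sum_i\frac{g_i}{d_i}\one_{N^{-2}\le d_i\le1}.
\]
On a chord in direction $e_i$, the function $d_i^{-1}\one_{N^{-2}\le d_i\le1}$ has integral at most $4L$, and it vanishes unless $\ell_i\ge N^{-2}$. The supremum of $g_i$ on the chord is at most the integral of $g_i/\ell_i+|\partial_iv_i|$ over it. By Fubini's theorem, the Cauchy--Schwarz inequality and Lemma~\ref{lem:chords}(ii),
\[
 \mu(F)\le2\sqrt n+4L\sum_i\mu\big(g_i\min\{N^2,1/\ell_i\}+|\partial_iv_i|\big)\le C\sqrt NL^{3/2}.
\]
Thus $\mu(8\Lambda\delta F>1)\le CL^{-1/2}=o(1)$. \qed

\subsection{Proof of Lemma \ref{lem:cong}}\label{app:cong}

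By \eqref{eq:compare} and \eqref{eq:second}, the part of $I_t$ coming from $z\notin K$ is at most $CNe^{-\Lambda/2}/(\tau\sqrt h)=o(1)$. Let $I$ be the part of $\E[aI_t]$ coming from $z\in K$.

Given $X=x$, the position $y=Y_t$ has density $\gamma_y(T_tx)$. Regard $a$ as a function of $(x,y)$. Then $|\nabla_ya|\le C/\sqrt h$, and $\nabla_ya=0$ wherever $a=0$. Since $(z_i-y_i)\gamma_y(z)/h=\partial_{y_i}\gamma_y(z)$, we may integrate by parts in $y$. The factors $e^{U_{b(x)}(y)}\gamma_y(T_tx)$ grow at most exponentially on $\{a>0\}$, so there are no boundary terms. We use $\nabla U_{b(x)}(y)=(y-m^x)/h$, where $m^x$ is the mean of $\pi_y^{b(x)}$. The result is
\[
 I=-\sum_i\int_K(f-f_i)(z)\int_{\R^n}\gamma_y(z)A_i(z,y)\,dy\,d\mu(z),
\]
where
\[
 A_i(z,y)=\int v_i(x)\Big(\partial_{y_i}a+a\,\frac{(T_tx-m^x)_i}{h}\Big)d\lambda(x).
\]
Here $\lambda$ is the measure on $\{x:a(x,y)>0\}$ with density $e^{U_{b(x)}(y)-V_{b(x)}(z)}\gamma_y(T_tx)$. Since $\int\gamma_y(z)\,dy=1$ and $|f-f_i|\le\one_B$, it suffices to prove that, for all $z$ and $y$,
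\begin{equation}\label{eq:Ai}
 \sum_i|A_i(z,y)|\le\frac{C}{\tau\sqrt h}.
\end{equation}

Lemmas~\ref{lem:walls}, \ref{lem:transport}(ii) and \ref{lem:rigid}(i) give $(T_t)_\#\lambda\le3\mu_y$. Let $m$ be the mean of $\mu_y$. By \eqref{eq:compare}, some probability measure is at most $3\mu_y$ and at most $3\pi_y^{b(x)}$. By \eqref{eq:BL}, its mean is within $\sqrt{3h}$ of both $m$ and $m^x$. So $|m^x-m|\le C\sqrt h$. As $|v|\le1/\tau$, dropping $\partial_{y_i}a$ and replacing $m^x$ by $m$ changes the sum in \eqref{eq:Ai} by at most $C/(\tau\sqrt h)$.

Let $\bar v$ be the velocity of any retained particle that is at $y$ at time $t$. By Lemma~\ref{lem:rigid}(ii), $|v(x)-\bar v|\le\sqrt h/\tau$ for $\lambda$-almost every $x$. The remaining sum is therefore at most
\[
 \frac{|\bar v|}{h}\Big|\int a\,(T_tx-m)\,d\lambda\Big|+\frac1h\int|v-\bar v|\,|T_tx-m|\,d\lambda .
\]
By \eqref{eq:BL}, the vector integral has component at most $3\sqrt h$ in every direction, so its norm is at most $3\sqrt h$. Also $\int|T_tx-m|\,d\lambda\le3\sqrt{nh}$. The displayed expression is thus at most $3/(\tau\sqrt h)+3\sqrt n/\tau$. Since $n\le1/h$, this proves \eqref{eq:Ai}. \qed

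\end{document}
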